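\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}

\begin{document}

\title[Weakly compact disjointness preserving operators]{A short proof of the
Leung--Wang theorem on compact and weakly compact disjointness preserving
operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leung and Wang determined the compact and the weakly compact disjointness
preserving operators from $C^p(X,E)$ to $C^q(Y,F)$ for
$1\leq p\leq q\leq\infty$. We give a short proof of their theorem in its full
generality. The main step, local constancy of the support map, comes from one
argument valid for all such $p$ and $q$. We also give a short proof of their
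theorems for $p>q$.
\end{abstract}

\thanks{{\em 2020 Mathematics Subject Classification.} Primary 47B38;
Secondary 46E40, 47B07, 47B33.}
\thanks{{\em Key words and phrases.} Separating operator, support map, weak
compactness, differentiable functions.}
\maketitle

Let $E,F,G,H$ be real Banach spaces, and let $X\subseteq G$ and $Y\subseteq H$
be nonempty open sets. Two functions with the same domain are {\em disjoint} if
there is no point at which both are nonzero. A linear operator
$T:C^p(X,E)\to C^q(Y,F)$ is {\em disjointness preserving}, or {\em separating},
if $Tf$ and $Tg$ are disjoint whenever $f$ and $g$ are. It is {\em (weakly)
compact} if the image of some neighborhood of $0$ is relatively (weakly)
compact.

Compactness severely restricts a separating operator. For spaces of continuous
functions this is seen in the work of Kamowitz \cite{K} and of Lin and Wong
\cite{LinW}; see \cite{KO} for Banach lattices and $C(K)$-modules.
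Gonz\'alez and Guti\'errez \cite{GG} showed that weakly compact homomorphisms
between algebras of differentiable functions come from constant maps. In the
setting above the problem was solved by Leung and Wang
\cite[Theorems 26 and 27]{LW}. They proved that if $1\leq p\leq q\leq\infty$
and $T$ is separating, weakly compact and nowhere trivial (see \S 1), then on
each component of $Y$ the function $Tf$ depends only on finitely many
derivatives of $f$ at a single point. They also determined which coefficients
can occur. We know of no other proof of this theorem.

The proof in \cite{LW} constructs a support map $h$ by compactifying $X$, and
represents $Tf(y)$ as a sum of terms $\Phi_k(y,D^kf(h(y)))$. The main
difficulty is to show that $h$ is locally constant, and three different
arguments are used for this. The case $q>p$ rests on a gluing lemma, the case
$p=q=\infty$ on a descending induction over the $\Phi_k$, and the case
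$p=q<\infty$ on differentiation along perfect sets, the higher order chain
rule and an interchange of limits.

We replace all three by the proof of Theorem \ref{const}, which makes no use of
the representation. It starts from a series of bump functions on disjoint,
geometrically shrinking balls. This device is taken from the case $q>p$ of
\cite[Lemma 11 and Theorem 12]{LW}; similar families occur for Lipschitz
spaces in \cite{Le}. In \cite{LW} the coefficients are made small enough for
the sum to be of class $C^p$. We take them larger, so that the partial sums are
merely bounded in one seminorm. The series need not have a sum in $C^p(X,E)$,
but weak compactness supplies a function in $C^q(Y,F)$ that serves as its
image, and Taylor's theorem for that function gives $Dh=0$. Behind this lies
the classical principle that weakly compact operators are unconditionally
converging (see \cite{P}), although all we need is a weak cluster point.

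The paper is arranged as follows. In \S 1 the support map is obtained directly,
with no compactification, and $T$ is represented. Local constancy is proved in
\S 2. The characterization, Theorem \ref{main}, follows in \S 3 from classical
compactness criteria, applied essentially as in \cite[\S 6]{LW}. In \S 4 we
prove the companion results \cite[Theorems 32 and 33]{LW} for $p>q$. There a
single polynomial equation replaces the system inverted in
\cite[Proposition 29]{LW}, and no induction on the coefficients is needed. No
result of \cite{LW} is assumed; its statements are numbered as in the arXiv
version.

\section{The support map and the representation}

Let $1\leq p\leq\infty$ and $0\leq q\leq\infty$. Write $\N_p$ for the set of
integers $k$ with $0\leq k\leq p$, and $\cS^k(G,E)$ for the Banach space of
bounded symmetric $k$-linear maps $G^k\to E$, with $\cS^0(G,E)=E$. We
abbreviate $S(v,\dots,v)$ to $Sv^k$. The space $C^p(X,E)$ of $p$ times
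continuously Fr\'echet differentiable functions carries the seminorms
\[
\rho_{K,k}(f)=\max_{0\leq j\leq k}\ \sup_{x\in K}\|D^jf(x)\|,
\qquad K\subseteq X\text{ compact},\ k\in\N_p,
\]
and likewise for $C^q(Y,F)$. The closed ball with center $a$ and radius $r$ is
$B(a,r)$, and ``near'' means ``on a neighborhood of''.

We keep the standing hypothesis of \cite{LW}: there is $\vp\in C^p(G,\R)$,
equal to $1$ for $\|x\|\leq1/2$ and to $0$ for $\|x\|\geq1$, such that
$D^k\vp$ is bounded for each $k\in\N_p$. Put $\vp_{a,r}(x)=\vp((x-a)/r)$.

An operator $T$ is {\em nowhere trivial} if for each $y\in Y$ there is $f$ with
$Tf(y)\neq0$. In this section and the next, $T:C^p(X,E)\to C^q(Y,F)$ is linear,
separating, nowhere trivial and weakly compact. Fix a compact set
$L\subseteq X$ and an integer $\ell$ with $1\leq\ell\leq p$ such that, for
$\rho=\rho_{L,\ell}$,
\begin{equation}\label{wc}
\{Tf:\rho(f)\leq1\}\ \text{ is relatively weakly compact in }C^q(Y,F).
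\end{equation}
This set is bounded, so for each $y\in Y$ there is $C_y<\infty$ with
\begin{equation}\label{bd}
\|Tf(y)\|\leq C_y\,\rho(f),\qquad f\in C^p(X,E).
\end{equation}

\begin{prop}\label{supp}
There is a unique map $h:Y\to X$ such that $Tf(y)=0$ whenever $f$ vanishes near
$h(y)$. It is continuous, and $h(Y)\subseteq L$.
\end{prop}

\begin{proof}
Call $a\in X$ a support point of $y$ if $Tf(y)=0$ for every $f$ that vanishes
near $a$. Suppose that $y$ has no support point in $L$. For each $a\in L$,
choose $f_a$ vanishing on a ball $B(a,r_a)\subseteq X$, with $Tf_a(y)\neq0$.
Every function $\vp_{a,r_a}f$ is disjoint from $f_a$. Hence
\[
T\bigl((1-\vp_{a,r_a})f\bigr)(y)=Tf(y),\qquad f\in C^p(X,E).
\]
By compactness, some finite product $\chi$ of the functions $1-\vp_{a,r_a}$
vanishes near $L$. Then $Tf(y)=T(\chi f)(y)=0$ for all $f$ by (\ref{bd}), a
contradiction. So every $y$ has a support point in $L$.

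Let $a$ be a support point of $y_0$, let $\ep>0$, and choose $f$ with
$Tf(y_0)\neq0$. For $g=\vp_{a,\ep}f$ we have $Tg(y_0)=Tf(y_0)$, so
$Tg(y)\neq0$ for all $y$ near $y_0$. Every support point of such a $y$ must
lie in $B(a,\ep)$. Taking $y=y_0$ proves uniqueness, and letting $y$ vary
proves continuity.
\end{proof}

The map $h$ is the {\em support map} of $T$; by uniqueness it agrees with the
one in \cite{LW}. Since $h$ is continuous,
\begin{equation}\label{loc}
f=g\text{ near }h(y)\quad\Longrightarrow\quad Tf=Tg\text{ near }y.
\end{equation}

We need one estimate. Let
$M=2^\ell\max_{j\leq\ell}\sup_{x\in G}\|D^j\vp(x)\|$. For $a\in X$ and
$0<r\leq1$, the Leibniz rule gives
\begin{equation}\label{leib}
\rho(\vp_{a,r}f)\leq M\max_{0\leq j\leq\ell}\ \sup_{x\in L\cap B(a,r)}
r^{j-\ell}\|D^jf(x)\|\leq Mr^{-\ell}\rho(f).
\end{equation}

For $a\in G$ and $0\leq k\leq\ell$, let $P_{k,a}:\cS^k(G,E)\to C^p(X,E)$ be the
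continuous linear map given by $(P_{k,a}S)(x)=S(x-a)^k/k!$. Define
\begin{equation}\label{coef}
\Phi_k(y,S)=T(P_{k,h(y)}S)(y),\qquad y\in Y,\ S\in\cS^k(G,E).
\end{equation}
By (\ref{bd}), each $\Phi_k(y,\cdot)$ is a bounded linear operator into $F$.
The next proof is the usual one for distributions supported at a point
\cite[\S 2.3]{H}, which is also the method of \cite[\S 2]{LW}.

\begin{prop}\label{rep}
For all $f\in C^p(X,E)$ and $y\in Y$,
\begin{equation}\label{eqrep}
Tf(y)=\sum_{k=0}^{\ell}\Phi_k\bigl(y,D^kf(h(y))\bigr).
\end{equation}
\end{prop}

\begin{proof}
Put $a=h(y)$ and $g=f-\sum_{k=0}^\ell P_{k,a}(D^kf(a))$. We must show that
$Tg(y)=0$. The derivatives of $g$ of orders $0,\dots,\ell$ vanish at $a$, so
$\|D^jg(x)\|=o(\|x-a\|^{\ell-j})$ as $x\to a$ for $0\leq j\leq\ell$. By
(\ref{loc}), (\ref{bd}) and the first inequality in (\ref{leib}),
\[
\|Tg(y)\|=\|T(\vp_{a,r}g)(y)\|\leq C_y\,\rho(\vp_{a,r}g)\longrightarrow0
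\quad\text{as }r\to0.\qedhere
\]
\end{proof}

\section{Degeneracy of the support map, $p\leq q$}

\begin{thm}\label{const}
If $1\leq p\leq q\leq\infty$, then $h$ is constant on each connected component
of $Y$.
\end{thm}

\begin{proof}
It suffices to show that $h$ has Fr\'echet derivative $0$ at every point.
Suppose that this fails at $y_0$. Then there are $\ep>0$ and $y_n\to y_0$ such
that, with $x_n=h(y_n)$ and $x_0=h(y_0)$,
\[
r_n:=\tfrac12\|x_n-x_0\|\geq\ep\|y_n-y_0\|>0,\qquad n\geq1.
\]
As $h$ is continuous, $r_n\to0$. Pass to a subsequence with $r_1\leq1$ and
$3r_{n+1}<r_n$. The ball $B(x_n,r_n)$ lies in
$\{x:r_n\leq\|x-x_0\|\leq3r_n\}$, so these closed balls are pairwise disjoint
and do not contain $x_0$. Choose $f$ with $Tf(y_0)\neq0$, and set
\[
f_N=\sum_{n=1}^N r_n^\ell\,\vp_{x_n,r_n}f.
\]
The summands have disjoint supports, so $\rho(f_N)\leq M\rho(f)$ by
(\ref{leib}). By (\ref{wc}), the sequence $(Tf_N)$ has a weak cluster point
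$g\in C^q(Y,F)$. Note that $\ell\leq p\leq q$.

We have $f_N=0$ near $x_0$, and $f_N=r_n^\ell f$ near $x_n$ if $N\geq n\geq1$.
Hence, by (\ref{loc}), for $N\geq n$ the function $u=Tf_N$ satisfies
\[
D^ju(y_0)=0\quad(0\leq j\leq\ell),\qquad u(y_n)=r_n^\ell\,Tf(y_n).
\]
For each fixed $n$ these equations define a closed convex, hence weakly closed,
subset of $C^q(Y,F)$. So $g$ satisfies them for every $n$. By Taylor's theorem
at $y_0$,
\[
\ep^\ell\,\|Tf(y_n)\|\leq\frac{\|g(y_n)\|}{\|y_n-y_0\|^\ell}\longrightarrow0.
\]
This is impossible, since $Tf(y_n)\to Tf(y_0)\neq0$.
\end{proof}

\section{Compact and weakly compact operators}

We use the following classical facts, in which $Z,V$ are Banach spaces and $K$
is a compact Hausdorff space.
\begin{enumerate}
\item[(i)] A subset of a product of Hausdorff locally convex spaces is
relatively (weakly) compact if and only if each of its coordinate projections
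is. This is Tychonoff's theorem, since the weak topology of a product is the
product of the weak topologies \cite[IV.4.3]{S}.
\item[(ii)] (Arzel\`a--Ascoli) A subset of $C(K,V)$ is relatively compact if
and only if it is equicontinuous and its set of values at each point is
relatively compact.
\item[(iii)] (Gantmacher; \cite[VI.4.2]{DS}) A bounded operator $R:Z\to V$ is
weakly compact if and only if $R^{**}Z^{**}\subseteq V$.
\item[(iv)] (Grothendieck \cite{G}; \cite[IV.6.14]{DS}) A bounded subset of
$C(K)$ that is compact for pointwise convergence is weakly compact.
\end{enumerate}

Let $U\subseteq H$ be open. Call $\Phi:U\times Z\to F$ a {\em $C^q$ kernel on
$U$} if each $\Phi(y,\cdot)$ is bounded and linear and each $\Phi(\cdot,z)$
belongs to $C^q(U,F)$. Differentiation in $y$ then gives linear maps
$D_y^m\Phi(y,\cdot):Z\to\cS^m(H,F)$. We consider four conditions, each required
for all $m\in\N_q$.
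\begin{enumerate}
\item[(a)] $D_y^m\Phi(y,\cdot)$ is compact for every $y\in U$.
\item[(b)] $y\mapsto D_y^m\Phi(y,\cdot)$ is continuous on $U$ in the operator
norm.
\item[(c)] $D_y^m\Phi(y,\cdot)$ is weakly compact for every $y\in U$.
\item[(d)] $y\mapsto(D_y^m\Phi(y,\cdot))^{**}\zeta$ is norm continuous on $U$
for every $\zeta\in Z^{**}$.
\end{enumerate}
The next proposition extends the description of (weakly) compact operators into
$C(K)$ in \cite[VI.7.1]{DS}. Its proof follows \cite[\S 6]{LW}.

\begin{prop}\label{ker}
Let $\Phi$ be a $C^q$ kernel on $U$, and define $A:Z\to C^q(U,F)$ by
$Az=\Phi(\cdot,z)$. Then $A$ is compact if and only if {\rm(a)} and {\rm(b)}
hold, and weakly compact if and only if {\rm(c)} and {\rm(d)} hold.
\end{prop}

\begin{proof}
The map $g\mapsto(D^mg|_K)_{K,m}$, with $K\subseteq U$ compact and $m\in\N_q$,
embeds $C^q(U,F)$ topologically in $\prod_{K,m}C(K,\cS^m(H,F))$. Its range is
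closed. Indeed, let $(g_i)$ be a net such that $D^mg_i\to u_m$ uniformly on
compact sets for each $m\in\N_q$. Continuity on a metric space can be tested on
compact sets, so $u_m$ is continuous. For $m<q$ and any segment
$[y,y+v]\subseteq U$, passing to the limit in the fundamental theorem of
calculus gives
\[
u_m(y+v)-u_m(y)=\int_0^1u_{m+1}(y+tv)(v,\cdot)\,dt.
\]
Thus $u_0\in C^q(U,F)$ and $D^mu_0=u_m$.

By (i), $A$ is (weakly) compact if and only if all its coordinates are. So fix
$K$ and $m$, put $V=\cS^m(H,F)$ and $R_y=D_y^m\Phi(y,\cdot)$, and let
$R:Z\to C(K,V)$ be given by $(Rz)(y)=R_yz$. It remains to prove the two
equivalences for $R$, with the conditions restricted to this $m$ and to
$y\in K$. The first is (ii), applied to the image of the unit ball.

Suppose that $R$ is weakly compact. Then so is $R_y=\delta_yR$, where
$\delta_y$ is evaluation at $y$. For $\zeta\in Z^{**}$ we have
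$R^{**}\zeta\in C(K,V)$ by (iii), so
$R_y^{**}\zeta=\delta_y^{**}R^{**}\zeta=(R^{**}\zeta)(y)$ is continuous in $y$.

Conversely, assume (c) and (d). By (iii), $g_\zeta(y)=R_y^{**}\zeta$ defines
$g_\zeta\in C(K,V)$ for each $\zeta\in Z^{**}$. The set
$W=\{g_\zeta:\|\zeta\|\leq1\}$ is bounded by the uniform boundedness principle.
Let $\Gamma$ be the unit ball of $V^*$ with its weak$^*$ topology, and regard
$C(K,V)$ as a closed subspace of $C(K\times\Gamma)$ by writing
$g(y,\gamma)=\gamma(g(y))$. Since $g_\zeta(y,\gamma)=\zeta(R_y^*\gamma)$ is
weak$^*$ continuous in $\zeta$, the set $W$ is pointwise compact. By (iv) it is
weakly compact, and it contains $\{Rz:\|z\|\leq1\}$.
\end{proof}

For the converse part of the theorem we also need an elementary observation.

\begin{lem}\label{jet}
If $f,g\in C^p(X,E)$ are disjoint and $a\in X$, then either $D^kf(a)=0$ for all
$k\in\N_p$, or $D^kg(a)=0$ for all $k\in\N_p$.
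\end{lem}

\begin{proof}
Otherwise, let $i$ and $j$ be least with $D^if(a)\neq0$ and $D^jg(a)\neq0$. By
polarization there are $v_0,v_1\in G$ with $D^if(a)v_0^i\neq0$ and
$D^jg(a)v_1^j\neq0$. For $v=(1-s)v_0+sv_1$, both $D^if(a)v^i$ and $D^jg(a)v^j$
are nonzero polynomials in $s$, so we can fix $v$ for which neither vanishes.
By Taylor's theorem, $t^{-i}f(a+tv)$ and $t^{-j}g(a+tv)$ have nonzero limits as
$t\to0$. This contradicts disjointness.
\end{proof}

\begin{thm}[Leung and Wang]\label{main}
Let $1\leq p\leq q\leq\infty$, and let $T:C^p(X,E)\to C^q(Y,F)$ be a
separating, nowhere trivial linear operator that is compact (respectively,
weakly compact). Then there are $\ell\in\N_p$, a partition $(Y_\al)$ of $Y$
into clopen sets, a relatively compact family $(x_\al)$ in $X$, and $C^q$
kernels $\Phi_k:Y\times\cS^k(G,E)\to F$, $0\leq k\leq\ell$, satisfying {\rm(a)}
and {\rm(b)} (respectively, {\rm(c)} and {\rm(d)}), such that
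\begin{equation}\label{eqmain}
Tf(y)=\sum_{k=0}^\ell\Phi_k\bigl(y,D^kf(x_\al)\bigr),
\qquad f\in C^p(X,E),\ y\in Y_\al.
\end{equation}
Conversely, for any such data, {\rm(\ref{eqmain})} defines a compact
(respectively, weakly compact) separating linear operator from $C^p(X,E)$ to
$C^q(Y,F)$.
\end{thm}

\begin{proof}
A compact operator is weakly compact, so \S 1 and \S 2 apply in both cases. Let
$(Y_\al)$ be the components of $Y$, which are clopen in $Y$. By Theorem
\ref{const}, $h$ has a constant value $x_\al\in L$ on $Y_\al$, and Proposition
\ref{rep} gives (\ref{eqmain}). By (\ref{coef}),
\[
\Phi_k(\cdot,S)|_{Y_\al}=(TP_{k,x_\al}S)|_{Y_\al}.
\]
Thus $\Phi_k$ is a $C^q$ kernel on $Y_\al$. The associated operator is $T$
composed on both sides with continuous linear maps, so it is (weakly) compact.
Proposition \ref{ker} gives the required conditions on each of the open sets
$Y_\al$, and hence on $Y$.

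Conversely, (\ref{eqmain}) defines a linear map into $C^q(Y,F)$, and this map
is separating by Lemma \ref{jet}. Let $L\subseteq X$ be a compact set
containing every $x_\al$, and put $W=\{Tf:\rho_{L,\ell}(f)\leq1\}$. The
restrictions to $Y_\al$ of the members of $W$ lie in
\[
\sum_{k=0}^\ell\bigl\{\Phi_k(\cdot,S)|_{Y_\al}:S\in\cS^k(G,E),\
\|S\|\leq1\bigr\},
\]
which is relatively (weakly) compact in $C^q(Y_\al,F)$ by Proposition
\ref{ker}. A compact subset of $Y$ meets only finitely many $Y_\al$, each in a
compact set, so restriction identifies $C^q(Y,F)$ topologically with
$\prod_\al C^q(Y_\al,F)$. By (i), $W$ is relatively (weakly) compact.
\end{proof}

\section{The case $p>q$}

When $p>q$, the support map of a compact operator can fail to be
differentiable \cite[\S 7]{LW}. As in that section of \cite{LW}, we now take
$G=\R^n$. Let $T$ be linear, separating, nowhere trivial and weakly compact,
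and keep the notation of \S 1.

\begin{prop}\label{smooth}
The support map is of class $C^q$ on a dense open subset of $Y$.
\end{prop}

\begin{proof}
Since $h$ is continuous, we may assume that $q\geq1$. Let $\xi$ be one of the
$n$ coordinate functions on $\R^n$, and put $\eta=\xi\circ h$. A finite
intersection of dense open sets is dense and open. So it suffices to show that
each nonempty open set $W\subseteq Y$ contains a point near which $\eta$ is
$C^q$.

Let $m$ be the least nonnegative integer such that
\[
T\bigl((\xi-\eta(y))^mf\bigr)(y)=0\qquad\text{for all }y\in W,\ f\in C^p(X,E).
\]
It exists because $\ell+1$ has this property, by Proposition \ref{rep}. Also
$m\geq1$, because $T$ is nowhere trivial. By minimality there are $y_0\in W$,
$f\in C^p(X,E)$ and $v^*\in F^*$ with
\[
c:=v^*\bigl(T((\xi-\eta(y_0))^{m-1}f)(y_0)\bigr)\neq0.
\]
The function $Q(y,s)=v^*\bigl(T((\xi-s)^mf)(y)\bigr)$ on $W\times\R$ is a
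polynomial in $s$ whose coefficients are $C^q$ functions of $y$. It satisfies
$Q(y,\eta(y))=0$ on $W$ and $\partial_sQ(y_0,\eta(y_0))=-mc\neq0$. By the
implicit function theorem, the zero set of $Q$ near $(y_0,\eta(y_0))$ is the
graph of a $C^q$ function of $y$. Being continuous, $\eta$ agrees with that
function near $y_0$.
\end{proof}

\begin{thm}[Leung and Wang]\label{pq}
Let $X$ be open in $\R^n$ and let $0\leq q<p\leq\infty$. Suppose that
$T:C^p(X,E)\to C^q(Y,F)$ is a separating, nowhere trivial linear operator that
is compact (respectively, weakly compact). Then $h(Y)$ is relatively compact in
$X$, and $T$ has the form {\rm(\ref{eqrep})} on $Y$, with $\ell\in\N_p$ and
each $\Phi_k(y,\cdot)$ bounded and linear. Moreover, there is a dense open set
$U\subseteq Y$ on which $h$ is $C^q$ and each $\Phi_k$ is a $C^q$ kernel
satisfying {\rm(a)} and {\rm(b)} (respectively, {\rm(c)} and {\rm(d)}).
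\end{thm}

\begin{proof}
Take $U$ from Proposition \ref{smooth}. By Propositions \ref{supp} and
\ref{rep}, only the assertion about the kernels remains. Expand
$(P_{k,a}S)(x)=S(x-a)^k/k!$ in powers of $a\in\R^n$. In multiindex notation,
\[
P_{k,a}=\sum_{|\lambda|\leq k}a^\lambda B_\lambda,\qquad\text{where}\quad
B_\lambda S=\frac{(-1)^{|\lambda|}}{\lambda!}\,\partial^\lambda(P_{k,0}S).
\]
Each $B_\lambda:\cS^k(\R^n,E)\to C^p(X,E)$ is linear and continuous. By
(\ref{coef}),
\[
\Phi_k(\cdot,S)|_U=\sum_{|\lambda|\leq k}h^\lambda\cdot(TB_\lambda S)|_U.
\]
Multiplication by the $C^q$ function $h^\lambda$ is a continuous operator on
$C^q(U,F)$. Hence $S\mapsto\Phi_k(\cdot,S)|_U$ is a finite sum of (weakly)
compact operators into $C^q(U,F)$, and Proposition \ref{ker} applies.
\end{proof}

\noindent{\bf Example.} The conditions of Theorem \ref{pq} are not sufficient.
Let $Y=(0,1)$ and define $T:C^1(\R,\R)\to C^0(Y,\R)$ by $Tf=f'|_Y$. This
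operator is separating and nowhere trivial, and the conditions hold with $U=Y$,
$\ell=1$, $h(y)=y$, $\Phi_0=0$ and $\Phi_1(y,S)=S(1)$. But the image of any
neighborhood of $0$, restricted to $[1/3,2/3]$, contains a ball of the
nonreflexive space $C[1/3,2/3]$. So $T$ is not weakly compact. Since
$\Phi_0=0$, the extra hypothesis in Remark (b) after \cite[Theorem 32]{LW} also
holds here, so that hypothesis, as stated in the arXiv version, does not yield
a converse.

\begin{thebibliography}{99}

\bibitem{DS} N. Dunford and J. T. Schwartz, {\em Linear Operators. Part I},
Interscience, New York, 1958.

\bibitem{GG} M. Gonz\'alez and J. M. Guti\'errez, {\em Compact and weakly
compact homomorphisms between algebras of differentiable functions}, Proc.
Amer. Math. Soc. {\bf 115} (1992), 1025--1029.

\bibitem{G} A. Grothendieck, {\em Crit\`eres de compacit\'e dans les espaces
fonctionnels g\'en\'eraux}, Amer. J. Math. {\bf 74} (1952), 168--186.

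\bibitem{H} L. H\"ormander, {\em The Analysis of Linear Partial Differential
Operators I}, Springer, Berlin, 1983.

\bibitem{K} H. Kamowitz, {\em Compact weighted endomorphisms of $C(X)$}, Proc.
Amer. Math. Soc. {\bf 83} (1981), 517--521.

\bibitem{KO} A. Kitover and M. Orhon, {\em Compact disjointness preserving
operators on Banach $C(K)$-modules}, arXiv:2606.22093 (revised version).

\bibitem{Le} M. Lemay, {\em Equivalences between certain properties of weighted
Lipschitz operators}, arXiv:2601.19355.

\bibitem{LW} D. H. Leung and Y.-S. Wang, {\em Compact and weakly compact
disjointness preserving operators on spaces of differentiable functions},
Trans. Amer. Math. Soc. {\bf 365} (2013), 1251--1276; arXiv:1203.3607.

\bibitem{LinW} Y.-F. Lin and N.-C. Wong, {\em The structure of compact
disjointness preserving operators on continuous functions}, Math. Nachr.
{\bf 282} (2009), 1009--1021.

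\bibitem{P} A. Pe{\l}czy\'nski, {\em Banach spaces on which every
unconditionally converging operator is weakly compact}, Bull. Acad. Polon. Sci.
S\'er. Sci. Math. Astronom. Phys. {\bf 10} (1962), 641--648.

\bibitem{S} H. H. Schaefer, {\em Topological Vector Spaces}, Springer, New
York, 1971.

\end{thebibliography}

\end{document}
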